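\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\widetilde{F}}
\newcommand{\bk}[1]{\langle #1\rangle}
\DeclareMathOperator{\uhd}{\mathbf{uhd}}
\DeclareMathOperator{\pd}{\mathbf{pd}}
\DeclareMathOperator{\df}{def}

\title{The hierarchical depth of fully residually $F$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a fully residually $F$ quotient of $F*\bk{x_1,\ldots,x_n}$. We
show that the branch of its cyclic JSJ hierarchy which contains $F$ has
length at most $n$, which is optimal for every $n$, and that the whole
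hierarchy has depth at most $n+1$. For $n=2$ we lower Touikan's bound on
the depth from $4$ to the optimal value $2$, and we disprove his conjecture
on JSJ decompositions with one vertex. Without coefficients, the depth of a
non-trivial limit group is less than its first Betti number.
\end{abstract}

\tableofcontents

\section{Introduction}

The coordinate groups of irreducible systems of equations over a free group
$F$ are the finitely generated fully residually $F$ groups \cite{BMR}. By
the work of Kharlampovich and Myasnikov \cite{KM,KM-JSJ} and of Sela
\cite{Sela}, such a group can be taken apart by passing repeatedly to the
vertex groups of its Grushko and cyclic JSJ decompositions. The number of
rounds that this takes is its \emph{uniform hierarchical depth}, written
$\uhd$, or $\uhd_F$ if we work modulo $F$.

Sela \cite[\S4]{Sela} bounded the height of this hierarchy by a quadratic
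function of the first Betti number $b_1$. Louder \cite[Theorem
6.2]{Louder}, working with the abelian version of the hierarchy, bounded it
by three times the rank. For systems in two variables, Touikan
\cite{Touikan} described the possible JSJ decompositions and proved that
$\uhd_F\leq 4$. We prove the following. Here $\pd_F(G)$, the
\emph{principal depth}, is the number of rounds after which the vertex
group containing $F$ is $F$ itself.

\begin{thm}[The Main Theorem]\label{thm:main}
Let $F$ be free of rank $N\geq2$, and let $G$ be a finitely generated fully
residually $F$ group.
\begin{enumerate}
\item $\pd_F(G)\leq b_1(G)-N$ and $\uhd_F(G)\leq b_1(G)-N+1$. In
  particular, if $G$ is generated by $F$ and $n$ other elements, then
  $\pd_F(G)\leq n$ and $\uhd_F(G)\leq n+1$.
\item If $G$ is generated by $F$ and two other elements, then
  $\uhd_F(G)\leq 2$.
\item Every non-trivial limit group $L$ satisfies $\uhd(L)\leq b_1(L)-1$.
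\end{enumerate}
The bound on $\pd_F$ is attained for every $n$, and the bound in 2.\ is
attained. The other two bounds exceed the optimal ones by at most $1$.
\end{thm}

We have not determined whether this last unit can be removed in general;
see Question \ref{question}. Touikan also conjectured that in two variables
the JSJ decomposition never has just one vertex, and he asked whether the
JSJ decomposition of a limit group can have a single vertex group which is
free \cite[\S2]{Touikan}. One example settles both problems.

\begin{thm}\label{thm:one-vertex}
There is a fully residually $F$ quotient of $F*\bk{x,y}$, freely
indecomposable modulo $F$, whose cyclic JSJ decomposition modulo $F$ has
one vertex and one edge, with vertex group $F*\Z$. When $N=2$ this group is
one-ended, and its absolute cyclic JSJ decomposition has one vertex, whose
group is free of rank $3$.
\end{thm}

\subsection{The method and its sources}

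The difficulty is that passing to a vertex group of an HNN extension need
not lower $b_1$. We therefore do not follow the hierarchy one round at a
time. We first show that a hierarchy of depth $h$ yields $h+1$ elements,
each of whose axes runs along infinitely many periods of the previous one.
We then show that every group containing such elements has large $b_1$.

The axes lie in the non-archimedean trees of Bass \cite{Bass} and of
Myasnikov, Remeslennikov and Serbin \cite{MRS}; we construct the part of
that structure which we need. Lemma \ref{lem:medians} is an analogue of the
finiteness of orbits of branch points in \cite{GL}. The second step filters
a group by the heights given by a map to $\Z$. This is in the spirit of
Magnus rewriting, of Brown's HNN valuations \cite{Brown}, and of the proofs
of Wise's $w$-cycles conjecture \cite{HW,LW}.

\subsection{Definitions and notation}

Throughout, $F$ is free of rank $N\geq 2$ with a fixed basis. We write
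$x^w=w^{-1}xw$, and $Ab(u,s)$ for the free abelian group on $u,s$.
Homology has rational coefficients. Cosets are left cosets. The word
\emph{tree} means simplicial tree.

\subsubsection{Fully residually $F$ groups and towers}

A \emph{limit group} is a finitely generated group in which every finite
subset is mapped injectively by some homomorphism to a free group. A group
$G\geq F$ is \emph{fully residually $F$} if retractions onto $F$ suffice
for this. Limit groups are torsion free, and their maximal abelian
subgroups are finitely generated and malnormal. Two non-commuting elements
of a limit group generate a free group.

A \emph{tower} is a group $T=T_k$ obtained from $T_0=F$ by extensions
\[T_i=\bk{T_{i-1},s_i\mid [C_i,s_i]=1},\]
where $C_i$ is a maximal abelian subgroup of $T_{i-1}$. We write $S_i$ for
the Bass--Serre tree of this HNN extension. Its edge stabilizers are
finitely generated abelian. Hence, if $H\leq T$ is finitely generated, so
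is every $H\cap xT_ix^{-1}$.

\subsubsection{Generalized JSJ decompositions and depth}

We use the definitions of \cite[\S1]{Touikan}. The \emph{generalized JSJ}
of a limit group is its Grushko decomposition, refined by the cyclic JSJ
decompositions of the factors, with non-cyclic abelian subgroups elliptic.
Free, abelian and surface groups have $\uhd=0$. For any other limit group,
$\uhd$ is one more than the largest value it takes on a vertex group of the
generalized JSJ.

For a fully residually $F$ group we take the decompositions modulo $F$.
Put $\uhd_F(F)=\pd_F(F)=0$. If $G\neq F$ has vertex groups
$\F,H_1,\ldots,H_r$, where $F\leq\F$, put
\begin{align*}
\uhd_F(G)&=1+\max\big(\uhd_F(\F),\uhd(H_1),\ldots,\uhd(H_r)\big),\\
\pd_F(G)&=1+\pd_F(\F).
\end{align*}

Call an action on a tree \emph{admissible} if the edge stabilizers are
trivial or cyclic and are closed under taking roots, the non-cyclic abelian
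subgroups are elliptic, and, when we work modulo $F$, the group $F$ is
elliptic. Parts 1.\ and 3.\ of Theorem \ref{thm:main} use only the
following property of rigid vertex groups \cite{RS,KM-JSJ}.
\begin{itemize}
\item[(J)] The vertex group $\F$, and every other vertex group of positive
  depth, is elliptic in every admissible tree.
\end{itemize}
In an admissible tree a non-trivial element and its roots have the same
fixed points. So (J) still holds if cyclic vertices of valence one are
absorbed into the adjacent rigid vertices, as they are in \cite{Touikan}.

\section{The bounds on hierarchical depth}

\subsection{Auxiliary results}

\begin{thm}[{\cite[Theorem 4]{KM}}]\label{thm:KM}
Towers are fully residually $F$. Every limit group embeds in a tower, and
every finitely generated fully residually $F$ group embeds in a tower by a
map which is the identity on $F$.
\end{thm}

The next theorem is needed only for part 2.\ of Theorem \ref{thm:main}.

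\begin{thm}[{\cite[Theorem 1.1 and \S2]{Touikan}}]\label{thm:Touikan}
Let $G\neq F$ be a fully residually $F$ quotient of $F*\bk{x,y}$. If $G$ is
freely decomposable modulo $F$, then $\uhd_F(G)=1$. Otherwise $\F$ is
generated by $F$ and two other elements, and all other vertex groups are
free or abelian.
\end{thm}

The next two are needed only for examples. A cyclically reduced word is
\emph{full} if it contains every reduced word of length three. There are
full words with any prescribed exponent sums.

\begin{thm}[{\cite[\S5]{CM}}]\label{thm:CM}
A non-abelian free group of finite rank has no non-trivial free or cyclic
splitting in which a full word is elliptic.
\end{thm}

\begin{thm}[{\cite[Theorem 18]{Wilton}}]\label{thm:Wilton}
A finitely generated fundamental group of a graph of groups with infinite
cyclic edge groups is one-ended if every vertex group is freely
indecomposable relative to its incident edge groups.
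\end{thm}

\subsection{Simple towers}

\begin{defn}
A \emph{simple tower of height $h\geq0$} consists of groups
$F=P_0<\cdots<P_h$ and elements $u_{j+1}\in P_j$, for $0\leq j\leq h$, such
that:
\begin{itemize}
\item $\bk{u_{j+1}}$ is a maximal abelian subgroup of $P_j$;
\item for $j\geq1$ we have $P_j=P_{j-1}*_{\bk{u_j}}Ab(u_j,s_j)$;
\item for $j\geq 1$, the element $u_{j+1}$ is hyperbolic in the Bass--Serre
  tree $\Sigma_j$ of this amalgam, and its axis contains the base edge
  $\bk{u_j}$.
\end{itemize}
A finitely generated subgroup of $P_h$ is \emph{spanning} if it contains a
non-trivial power of each of $u_1,\ldots,u_{h+1}$.
\end{defn}

The following proposition is proved in Sections \ref{sec:pretrees} and
\ref{sec:chains}.

\begin{prop}\label{prop:quotient}
Let $h\geq1$. A limit group $G$ with $\uhd(G)\geq h$ maps onto a spanning
subgroup $H$ of a simple tower of height $h$. So does a finitely generated
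fully residually $F$ group $G$ with $\uhd_F(G)\geq h$, and in this case $H$
can be taken to contain a conjugate of $F$. If $\pd_F(G)\geq h$, then $H$
can be taken to contain $F$.
\end{prop}

The next one is proved in Section \ref{sec:betti}, which can be read
independently.

\begin{prop}\label{prop:betti}
Let $H$ be a spanning subgroup of a simple tower of height $h$. Then:
\begin{enumerate}
\item[(i)] $b_1(H)\geq h+1$;
\item[(ii)] $b_1(H)\geq h+N$ if $H$ contains $F$;
\item[(iii)] $b_1(H)\geq h+N-1$ if $H$ contains a conjugate of $F$.
\end{enumerate}
\end{prop}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Epimorphisms do not increase $b_1$, so 1.\ and 3.\ follow from Propositions
\ref{prop:quotient} and \ref{prop:betti}. For quotients of $F*\bk{x,y}$,
Theorem \ref{thm:Touikan} and induction on $\pd_F$ give $\uhd_F=\pd_F$, so
2.\ follows from 1. The statements about optimality follow from Example
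\ref{eg:sharp}.
\end{proof}

\subsection{Examples}

\begin{example}[Deep groups]\label{eg:sharp}
Let $u_1\in F$ be a full word which is not a proper power, let $a$ be a
basis element, and put $u_{j+1}=s_ja$. This defines simple towers $P_n$.
The group $P_n$ is generated by $F$ and $n$ other elements, and
$b_1(P_n)=N+n$.

Let $n\geq1$, and let $P_n$ act on a tree with trivial or cyclic edge
stabilizers and with non-cyclic abelian subgroups elliptic. We claim that
$P_{n-1}$ is elliptic. Since $u_1$ is elliptic, $F$ fixes a vertex $v$ by
Theorem \ref{thm:CM}. Suppose that $P_{j-1}$ fixes $v$, where $j<n$, and
that $Ab(u_j,s_j)$ fixes $w\neq v$. Then $u_j$ fixes $[v,w]$, so neither
$s_j$ nor $a$ fixes an edge of $[v,w]$. Thus $u_{j+1}=s_ja$ is hyperbolic,
although it lies in $Ab(u_{j+1},s_{j+1})$. This contradiction proves the
claim.

The tree $\Sigma_n$ is admissible. By (J) and the claim, $P_{n-1}$ is a
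vertex group of the JSJ of $P_n$ modulo $F$, and also of the absolute JSJ
if $n\geq2$. Hence $\uhd_F(P_n)\geq\pd_F(P_n)=n$ and $\uhd(P_n)\geq n$.
For $N=2$ we have $n=b_1(P_n)-2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:one-vertex}]
Let $a,b$ be distinct basis elements of $F$. In $P=\bk{F,s\mid[b,s]=1}$ put
\[y=sa,\qquad z=y^2,\qquad R=\bk{F,z},\qquad K=\bk{b,b^a,z}.\]

\emph{We have $R=F*\bk{z}$.} Put $w=sas=za^{-1}$, and take a reduced word
in $F$ and $w$ which involves $w$. Each maximal subword
$w^{\epsilon}f_1w^{-\epsilon}f_2\cdots w^{\pm\epsilon}$ with alternating
exponents $\pm1$ and with all $f_i\in\bk{b}\setminus\{1\}$ equals
$s^{\epsilon}(a^{\epsilon}f_1a^{-\epsilon}f_2\cdots
a^{\pm\epsilon})s^{\pm\epsilon}$. The middle factor is not in $\bk b$.
After these substitutions, Britton's lemma shows that the word is
non-trivial.

\emph{The group.} Since $b^y=b^a$, the group $K$ has index two in the free
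group $Q=\bk{b,y}$, and has basis $b,b^a,z$. Let $\beta$ be a full word in
this basis, with exponent sum $1$ in $b$ and $0$ in $b^a$. Put
$\beta'=\beta^y\in K$ and
\[G=\bk{R,t\mid \beta^t=\beta'}.\]
This group is generated by $F,z,t$. Both $\beta$ and $\beta'$ have exponent
sum $1$ in $b$ as elements of $P$, so they generate their centralizers in
$R$. Let $C$ be the centralizer of $\beta$ in $P$. By Britton's lemma,
$t\mapsto\sigma y$ embeds $G$ in the tower $\bk{P,\sigma\mid
[C,\sigma]=1}$. So $G$ is fully residually $F$.

The subgroups $\bk\beta$ and $\bk{\beta'}$ are not conjugate in $R$.
Otherwise, by exponent sums, $\beta^r=\beta'$ for some $r\in R$. In the
tree of $R=F*_{\bk{b,b^a}}K$ the element $\beta$ fixes only the vertex $K$,
so $r\in K$. Then $yr^{-1}\in Q\setminus K$ centralizes $\beta$, which is
impossible because $\beta$ is not a proper power in $Q$.

If $N=2$, then $G=\bk{K,a,t}$ is a double HNN extension of $K$, and is
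one-ended by Theorems \ref{thm:CM} and \ref{thm:Wilton}. For larger $N$ we
take the free product with the remaining basis elements of $F$, so $G$ is
always freely indecomposable modulo $F$.

\emph{The JSJ.} In the relative case let $S$ be the tree of the HNN
extension of $V=R$. In the absolute case let $S$ be the tree of the double
HNN extension of $V=K$. The edge groups in $V$ are maximal cyclic and
pairwise non-conjugate. So $S$ is admissible, no non-trivial element fixes
two of its edges, and the abelian subgroups of $G$ are cyclic.

Let $S'$ be the JSJ tree. By the JSJ theorem \cite{RS,KM-JSJ}, the edge
group $\bk\beta$ is elliptic in $S'$, and if it lies in a quadratically
hanging vertex group then it is carried by a simple closed curve. So $K$
fixes a vertex of $S'$, by Theorem \ref{thm:CM}. This vertex is not
quadratically hanging. Otherwise the same theorem would put $K$ in a pair
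of pants with $\beta$ on its boundary, and then in a cyclic free factor of
the group of this pair of pants. The vertex is therefore rigid. In the
relative case it is fixed by $F$, since $F\cap K$ is non-abelian. Its group
contains $V$ and is elliptic in $S$, so it equals $V$.

Every minimal tree with cyclic edge stabilizers in which $V$ is elliptic is
an equivariant image of $S$, so its edge stabilizers are among those of
$S$. Hence no two such trees are hyperbolic in each other, and $S'$ has no
quadratically hanging vertex. The rigid vertex groups of $S'$ are elliptic
in $S$, so every vertex group not conjugate to $V$ is cyclic. Finally, each
edge group lies in exactly two conjugates of $V$. Thus $S'=S$, up to
subdivision.
\end{proof}

\subsection{A question}

\begin{question}\label{question}
Is $\uhd_F(G)\leq b_1(G)-N$ for all finitely generated fully residually $F$
groups? Is $\uhd(L)\leq b_1(L)-2$ for all non-abelian limit groups?
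\end{question}

Proposition \ref{prop:betti}(i) is an equality for
$H=\bk{u_1,\ldots,u_{h+1}}$. So a positive answer to the second question
would need more information than Proposition \ref{prop:quotient} retains.

\section{Towers and pretrees}\label{sec:pretrees}

\subsection{Basic definitions}

By a \emph{pretree} we mean a set with a ternary relation $z\in[x,y]$ such
that every finite subset is isomorphic to a set of vertices of a tree with
the usual betweenness relation, and such that any three points have a
median. A \emph{ray} is an increasing union of intervals $[x,x_n]$ which is
contained in no interval. Rays with a common subray define the same
\emph{end}, and two distinct ends are joined by a \emph{line}.

The \emph{projection} $\pi_L(y)$ of a point $y$ to a line $L$ is the median
of $y$ and the two ends of $L$. If lines $L,L'$ have no common end, then
either $\pi_L(L')=L\cap L'$ is an interval, or the lines are disjoint and
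$\pi_L(L')$ is a point. As in any tree,
\begin{equation}\label{eqn:nest}
\pi_L(y)\notin\pi_L(L')\quad\Longrightarrow\quad y\notin L'\ \text{ and }\
\pi_{L'}(y)\in\pi_{L'}(L).
\end{equation}

We make each tower $T=T_k$ into a pretree, invariantly under left
multiplication. For $T_0=F$ we use the Cayley tree. Suppose that $T_{k-1}$
has been treated and satisfies Proposition \ref{prop:pretree} below. Write
$C=C_k$ and $s=s_k$, and choose $v\in C$ such that $v^{\pm\infty}$ are the
ends of the axis of $C$. Each vertex $gT_{k-1}$ of $S_k$ is a copy of the
pretree $T_{k-1}$. For each edge $gC$ of $S_k$ we glue the end
$gv^{+\infty}$ of $gT_{k-1}$ to the end $gsv^{-\infty}$ of $gsT_{k-1}$. By
part 3.\ of the proposition and the malnormality of $C$, distinct edges at
a vertex use distinct ends. An interval in $T_k$ is formed by following the
geodesic in $S_k$, and taking in each coset the interval, ray or line from
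the entrance to the exit. Medians exist, and all cosets of all the $T_i$
are convex.

A retraction $T\to T_i$ is \emph{faithful} on a finite set $E$ if it is
injective on $E$ and preserves both betweenness and its negation there. We
say that $c\neq1$ is \emph{shorter} than $c'$ if there is a finite set $E$
such that $\|\theta c\|<\|\theta c'\|$ for every retraction $\theta:T\to F$
faithful on $E$. Here $\|\cdot\|$ is cyclically reduced length.

\begin{prop}\label{prop:pretree}\
\begin{enumerate}
\item For every finite $E\subset T$ and every $i\leq k$, some retraction
  $T\to T_i$ is faithful on $E$.
\item Every maximal abelian subgroup $Z$ preserves a line and each of its
  ends, and these ends are $v^{\pm\infty}$ for some $v\in Z$. For every
  $c\in Z\setminus\{1\}$ this line equals the \emph{axis}
  $L_c=\{x: x\in[c^{-1}x,cx]\}$. If $c\in T_i$, then
  $L_c=Z\cdot(L_c\cap T_i)$.
\item If $c,c'$ do not commute and $L_c\cap L_{c'}$ contains two periods
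  $[x,c^2x]$ of $c$, then $c$ is shorter than $c'$. Distinct axes have no
  common end.
\item If $x\in T_i$ and $y\notin T_i$, then $[x,y]\cap T_i$ is a ray in
  $T_i$ with end $w^{+\infty}$, for some $w\in T_i$.
\end{enumerate}
\end{prop}

By 1., being shorter is a strict partial order on non-trivial conjugacy
classes, and nothing is shorter than a basis element of $F$.

\begin{proof}
We induct on $k$. The case $k=0$ is standard.

1. It suffices to take $i=k-1$. Let $\rho_n$ be the retraction $s\mapsto
v^n$. It maps each coset of $T_{k-1}$ isomorphically onto $T_{k-1}$. Fix
$x_0$ on the axis of $v$ in $T_{k-1}$. The convex hull of $E$ crosses
finitely many edges $gC$. For $M$ large, each of the corresponding
intervals $[gv^Mx_0,gsv^{-M}x_0]$ lies in the hull and contains no point of
$E$ and no branch point of the hull, and these intervals are disjoint. Now
$\rho_n$ sends the endpoints of such an interval to those of
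$\rho_n(g)[v^Mx_0,v^{n-M}x_0]$. For $n>2M+2$, the first and last periods of
the old interval go to the first and last periods of the new one. So the
remaining pieces of the hull are embedded by $\rho_n$, and they are joined
in the same pattern without backtracking. Thus $\rho_n$ is faithful on $E$.
This also shows that $T$ is a pretree.

2. If some $v\in Z$ is hyperbolic in $S_k$, then $Z$ translates along a
line of $S_k$. Take the union of the lines joining entrance to exit in the
cosets along it. Otherwise we may assume that $Z\leq T_{k-1}$, and $Z$ is
not conjugate to $C$. The ends of its axis in $T_{k-1}$ are then not glued,
so this axis is still a line in $T$. In both cases $Z$ acts freely on the
line and preserves its order, which gives the description as $L_c$. The
last assertion follows by induction, since the axis of $C\times\bk s$ is
the union of the $\bk s$-translates of the axis of $C$ in $T_{k-1}$.

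3. Lying on an axis is a betweenness condition on three points. So for a
suitable $E$ and any $\theta$ faithful on $E$, the elements $\theta c$ and
$\theta c'$ do not commute, and their axes overlap in length at least
$2\|\theta c\|$. In $F$, the axes of non-commuting elements overlap in less
than the sum of their translation lengths. Thus $\|\theta c\|<\|\theta
c'\|$. If distinct axes had a common end, each of the two elements $v$
given by 2.\ would be shorter than the other.

4. Let $y\in T_m\setminus T_{m-1}$. By construction $[x,y]\cap T_{m-1}$ is
a ray with end $w^{+\infty}$, where $w\in T_{m-1}$. If this ray lies in
$T_i$, then so does $w$, since it maps a point of the ray to another.
Otherwise replace $y$ by a point of the ray outside $T_i$ and induct on
$m$.
\end{proof}

\subsection{Orbits of finitely generated subgroups}

\begin{lem}\label{lem:medians}
Let $H\leq T$ be finitely generated, and let $\Xi$ be a finite union of
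$H$-orbits of points and ends of $T$. Then the points which are medians of
three elements of $\Xi$ form finitely many $H$-orbits.
\end{lem}

\begin{proof}
We induct on $k$, taking $S_0$ to be the Cayley tree. Each element of $\Xi$
determines a vertex or an end of $S_k$. Take a cocompact $H$-subtree
containing these vertices, and add the rays to these ends, to obtain a
subtree $S$. Then $H\backslash S$ is a finite graph with finitely many rays
attached. The stabilizers decrease along each ray. They are eventually
constant, because two edge stabilizers of $S_k$ are equal or meet
trivially.

So only finitely many orbits of vertices $w\in S$ carry an element of $\Xi$
or have valence at least three, and each has finitely many $H_w$-orbits of
incident edges. Every median lies in such a vertex. This finishes the case
$k=0$. For $k>0$, the projection of $\Xi$ to the coset $w$ is a finite
union of $H_w$-orbits of points and ends of $w$, and the inductive
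hypothesis applies.
\end{proof}

\begin{lem}\label{lem:periodic}
Let $H\leq T$ be finitely generated, and let $\Omega$ be an infinite subset
of an interval $[x,y]$ which is contained in one $H$-orbit. Then there are
$c\in H\setminus\{1\}$ and $p\in L_c$ such that $I=\bigcup_{n\geq
0}[p,c^np]$ lies in $[x,y]$ and contains infinitely many points of
$\Omega$.
\end{lem}

\begin{proof}
Take $m$ least such that some coset of $T_m$ contains infinitely many
points of $\Omega$. After translating, this coset is $T_m$. Replace $H$ and
$\Omega$ by their intersections with $T_m$. By the choice of $m$, an
interval of $T_m$ contains only finitely many points of $\Omega$. By
Proposition \ref{prop:pretree}.4, $\Omega$ is therefore unbounded along a
ray in $[x,y]\cap T_m$ with end $w^{+\infty}$, where $w\in T_m$. It
suffices to find $c\in H$ with $c^{+\infty}=w^{+\infty}$. If $m=0$, two
points of $\Omega$ differ by a power of $w$, and we are done.

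Let $m>0$. The ray passes through infinitely many cosets of $T_{m-1}$, so
$w$ is hyperbolic in $S_m$. The edges that it crosses lie in the convex
hull of an $H$-orbit, so they fall into finitely many $H$-orbits. We can
thus find $y_0\in\Omega$ on the ray, an edge $\varepsilon$ of the axis of
$w$ beyond $y_0$, and infinitely many $n>0$ for which there is $h_n\in H$
such that $d_n=h_nw^n$ fixes $\varepsilon$. Let $C$ be the stabilizer of
$\varepsilon$ in $T_m$. If $w$ commutes with $C$, take
$c=h_n^{-1}=w^nd_n^{-1}$.

Otherwise let $L$ be the axis of $C$ in $T_m$. The interval $L\cap L_w$
crosses $\varepsilon$; let $q$ be its endpoint on the side of
$w^{+\infty}$. Choose $y_n\in\Omega$ on the ray beyond $w^nq$. Then
\[\pi_L(h_ny_n)=d_n\pi_L(w^{-n}y_n)=d_nq.\]
All these points are separated from $\pi_L(y_0)$ by $\varepsilon$. So if
$d_nq$ is nearer to $y_0$ than $d_{n'}q$ is, then $d_nq$ is the median of
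$y_0$, $h_ny_n$ and $h_{n'}y_{n'}$. By Lemma \ref{lem:medians} there are
$n>n'$ with $d_nq\in Hd_{n'}q$. The action on $T$ is free, so
$c=w^{n-n'}$ lies in $H$.
\end{proof}

\section{From a deep hierarchy to a simple tower}\label{sec:chains}

Throughout this section $G$ is a finitely generated subgroup of a tower
$T$, as provided by Theorem \ref{thm:KM}.

\subsection{Preliminaries}

Let $L$ be the axis of an element of $G$, and let $Z\leq T$ be the
corresponding maximal abelian subgroup. Take $m$ least such that some
non-trivial element of $G\cap Z$ is conjugate into $T_m$. The \emph{blocks}
of $L$ are its non-empty intersections with the cosets of $T_m$. By
Proposition \ref{prop:pretree}.2 they are permuted transitively by $Z$, so
they all have the same stabilizer in $G$.

By the choice of $m$, this stabilizer acts freely on a line in a copy of
$S_m$. It is therefore an infinite cyclic group $\bk{c_L}$, and the block
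containing $x$ is $\bigcup_n[c_L^{-n}x,c_L^nx]$. Since blocks are convex,
$\bk{c_L}$ is closed under taking roots in $G$. An interval of $L$ which
meets two blocks contains arbitrarily many periods of $c_L$. So Proposition
\ref{prop:pretree}.3 gives:
\begin{itemize}
\item[$(\ast)$] If $L_e\neq L$ and $c_L$ is not shorter than $e$, then
  $\pi_L(L_e)$ lies in one block. This applies when $e$ is conjugate to
  $c_L$ or to a basis element of $F$.
\end{itemize}

\begin{defn}
An element $g\in G\setminus\{1\}$ \emph{crosses} a block $J$ of $L$ if
$L_g\neq L$ and $L\cap L_g$ is an interval with exactly one endpoint in
$J$. In this case $c_L$ is shorter than $c_{L_g}$, so by $(\ast)$ this
interval lies in one block $J'$ of $L_g$. We write $J\prec J'$. A
\emph{chain of height $h$ in $H\leq G$} is a sequence
$J_1\prec\cdots\prec J_{h+1}$ of blocks of axes of elements of $H$.
\end{defn}

\begin{lem}\label{lem:product}
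Let $e,e'\in G\setminus\{1\}$. If their axes project into distinct blocks
$J,J'$ of $L$ respectively, then $ee'$ crosses $J$.
\end{lem}

\begin{proof}
The two axes are disjoint; let $[p,q]$ be the bridge from $L_e$ to
$L_{e'}$. The axis of $ee'$ contains $p$, $q$ and $eq$. This is standard in
$F$, and it holds in $T$ by Proposition \ref{prop:pretree}.1.

If $L$ meets $L_e$ then so does $e^{\pm1}L$, and otherwise $e^{\pm1}L$ and
$L_e$ have the same projection to $L$. By $(\ast)$, $e^{\pm1}L$ projects
into $J$ in both cases. So $L$ projects to $eL$ inside $eJ$, whereas $eq$
projects to $eL$ inside $eJ'$. By (\ref{eqn:nest}), $eq\notin L$ and
$\pi_L(eq)\in J$. The interval $L\cap L_{ee'}$ thus has the endpoint
$\pi_L(eq)\in J$, and it contains $\pi_L(q)\in J'$.
\end{proof}

\subsection{Starting and lengthening a chain}

\begin{lem}\label{lem:start}
Let $H\leq G$ be finitely generated.
\begin{enumerate}
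\item If $H$ properly contains $F$, there is a chain $J_1\prec J_2$ in $H$
  with $J_1\subset F$.
\item If $H$ is neither free nor abelian, there is a chain of height $1$ in
  $H$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Take $y\in H\setminus F$. By Proposition \ref{prop:pretree}.4,
$[1,y]\cap F$ is a ray with end $c^{+\infty}$, for some $c\in F$. So $1$
projects into the block $J_1=L_c\cap F$ of $L_c$, and $y$ does not. Choose
basis elements $a,a'$ such that neither $e=a$ nor $e'=ya'y^{-1}$ commutes
with $c$. Then $1\in L_e$ and $y\in L_{e'}$. Now apply $(\ast)$ and Lemma
\ref{lem:product}.

2. Take $m$ least such that some $H'=H\cap xT_mx^{-1}$ is not free. Then
$m\geq1$, and $H'$ acts on a copy of $S_m$ with free vertex stabilizers.
Hence some edge $\varepsilon$ on the axis of a hyperbolic element $g\in H'$
is fixed by some $c\in H'\setminus\{1\}$. Both $L_c$ and $L_g$ pass through
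the two ends glued along $\varepsilon$. Each block of $L_c$ lies in a coset
of $T_{m-1}$, so $L_c\cap L_g$ meets two blocks of $L_c$. If $L_g\neq L_c$,
then $g$ crosses a block.

If $L_g=L_c$, then $g$ preserves no block of $L_c$. Take $e\in H$ which
does not commute with $c$. Either $e$ crosses a block of $L_c$, or $L_e$
projects into one block. In the latter case Lemma \ref{lem:product} applies
to $e$ and $geg^{-1}$.
\end{proof}

\begin{prop}\label{prop:lengthen}
Let $R\leq A\leq G$ be finitely generated, and suppose that $R$ is elliptic
in every admissible $A$-tree. If $J\prec J_0$ is a chain in $R$, then there
is a chain $J\prec J'\prec J''$ in $A$.
\end{prop}

\begin{proof}
Let $J$ be a block of $L$, and let $g\in R$ cross $J$. Write $L\cap
L_g=[x,q]$ with $x\in J$. We may assume that $g$ translates from $x$
towards $q$.

For $a\in A$, the \emph{wall} of $aJ$ is the partition of $T$ into
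$\pi_{aL}^{-1}(aJ)$ and its complement. By $(\ast)$, every other translate
of $L$ lies on one side of this wall. So distinct blocks give distinct
walls (a line with more than one block has infinitely many), and by
(\ref{eqn:nest}) any two walls are nested.

We have $gx\notin J$, since otherwise $L\cap gL$ would contain $[gx,q]$,
contrary to $(\ast)$. Therefore
\begin{equation}\label{eqn:sides}
\pi_L(g^nx)\in J\iff n\leq0.
\end{equation}

{\bf Case I:} \emph{Any two points of $Ax$ are separated by finitely many
walls.} Every wall separates two points of $Ax$, so only finitely many
walls lie between any two given ones. By Dunwoody's construction
\cite{Dunwoody}, the walls are then the edges of an $A$-tree. The orbit
$Ax$ maps to its vertex set, and the distance between two images is the
number of walls separating the two points. By (\ref{eqn:sides}), $g$ is
hyperbolic. We show that the tree is admissible, which contradicts the
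hypothesis on $R$.

The edge stabilizers are the conjugates of $A\cap\bk{c_L}$, which is closed
under taking roots in $A$. Two points of $L$ are separated by at most two
walls, so the stabilizer of $L$ is elliptic. A non-cyclic abelian subgroup
which is not elliptic would contain a non-trivial element fixing an edge.
It would then stabilize a translate of $L$, which is a contradiction.

It remains to show that $F$ is elliptic if $F\leq A$. Let $1\neq f\in F$
and $p=\pi_{L_f}(x)$. By Proposition \ref{prop:pretree}.2 the interval
$[p,fp]$ is finite. So all the points $f^np$ project into the same block of
any given line $aL$. This line meets at most two of the branches
$(f^np,f^nx]$. Hence all but at most two of the points $f^nx$ lie on the
same side of any given wall. So $f$ is elliptic, and since $F$ is finitely
generated, $F$ is elliptic too.

{\bf Case II:} \emph{Infinitely many walls separate $x$ from some $y\in
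Ax$.} A line carries at most two of these walls. So there are infinitely
many lines $a_iL$ such that $[x,y]\cap a_iL=[p_i,q_i]$ has exactly one
endpoint in $a_iJ$. Order $[x,y]$ from $x$ to $y$, with $p_i<q_i$. By
$(\ast)$, none of these intervals is covered by one or two of the others.
In particular the $p_i$ are distinct.

Each $p_i$ is the median of $x$ and the ends of $a_iL$. By Lemma
\ref{lem:medians}, infinitely many of them lie in one $A$-orbit. Lemma
\ref{lem:periodic} now gives $c\in A$ and $I=\bigcup_{n\geq0}[p,c^np]\subset
[x,y]\cap L_c$ containing infinitely many $p_i$. After renumbering, $I$
contains $p_1<p_2<p_3<p_4$. Then $q_2<p_4$, since otherwise $[p_3,q_3]$
would be covered by its two neighbours. Hence $a_2L\cap L_c=[p_2,q_2]$, and
so $a_2J\prec J'$ for a block $J'$ of $L'=L_c$.

One of $x,y$ lies beyond all the points $c^np$, so it projects to $L'$
outside $J'$. This point lies on a translate $aL$ with $a\in A$. Since
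$c_L$ is shorter than $c_{L'}$, we have $aL\neq L'$, and by $(\ast)$ the
line $aL$ projects into one block of $L'$. This block is not $J'$. Both
$a_2L$ and $aL$ are axes of elements of $A$, so by Lemma \ref{lem:product}
some element of $A$ crosses $J'$. Translating by $a_2^{-1}$ gives the
required chain.
\end{proof}

\subsection{The proof of Proposition \ref{prop:quotient}}

The hypothesis gives groups $G=A_0\geq A_1\geq\cdots\geq A_{h-1}$ of
positive depth, each a vertex group of the generalized JSJ of the previous
one. If $\pd_F(G)\geq h$ we take them all to contain $F$. By Lemma
\ref{lem:start} there is a chain of height $1$ in $A_{h-1}$. By (J) and
Proposition \ref{prop:lengthen}, each time that we pass from $A_i$ to
$A_{i-1}$ we can replace the last block of the chain by two blocks. We
obtain a chain $J_1\prec\cdots\prec J_{h+1}$ in $G$, with $J_1\subset F$ if
$\pd_F(G)\geq h$.

Replace $G$ by $x^{-1}Gx$, where $x\in J_1$, so that $1\in J_1$. This does
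not change $G$ if $J_1\subset F\leq G$. Let $L_j$ be the line of which
$J_j$ is a block, and put $c_j=c_{L_j}$. Then $J_j$ is the intersection of
$L_j$ with a coset of some $T_{m_j}$. Since $J_{j+1}$ meets $J_j$ and
another block of $L_j$, we see inductively that $m_j<m_{j+1}$, that
$J_j\subset T_{m_j}$, and that $c_j\in T_{m_j}$. The proposition follows
from the case $j=h$ of the next claim, with $H=\psi(G)$.

\medskip
\emph{Claim. For $0\leq j\leq h$ and every finite $E\subset
T\setminus\{1\}$, there are a simple tower $P_j$ of height $j$ and a
homomorphism $\psi:T\to P_j$ which is the identity on $F$, kills no element
of $E$, and sends $c_l$ to a non-trivial power of $u_l$ for all $l\leq
j+1$.}
\medskip

For $j=0$ take a suitable retraction to $F$. Let $j\geq1$, and write
$L_j\cap L_{j+1}=[p,q]$ with $p\in J_j$. Take $i$ least such that $q\in
T_i$; then $i>m_j$. The axis of $c_j$ in $T_i$ is not contained in
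$T_{i-1}$, so the centralizer $C$ of $c_j$ in $T_{i-1}$ is conjugate in
$T_{i-1}$ to $C_i$. Thus $T_i=\bk{T_{i-1},s\mid[C,s]=1}$ for a conjugate
$s$ of the stable letter.

The equality $L_j\cap L_{j+1}=[p,q]$ is determined by betweenness among
$p,q$ and their images under $c_j^{\pm1}$ and $c_{j+1}^{\pm1}$. Choose a
retraction $\rho:T\to T_i$ faithful on these points and on $E\cup\{1\}$,
and put $g=\rho(c_{j+1})$. As $\rho$ fixes $p$, $q$ and $c_j$, the axes of
$g$ and $c_j$ in $T_i$ meet exactly in $[p,q]$. In particular $g$ does not
commute with $c_j$.

If $g$ were elliptic in $S_i$, it would fix every edge crossed by its axis.
One of these is fixed by $c_j$, so $g$ would commute with $c_j$. Hence $g$
is hyperbolic in $S_i$. Its axis there meets the line fixed by $C$ in a
non-degenerate segment, one endpoint of which is the vertex $T_{i-1}$. This
means that
\begin{equation}\label{eqn:form}
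g^{\pm1}=s^{n_1}w_1\cdots s^{n_r}w_r,\qquad r\geq1,\quad n_l\neq0,\quad
w_l\in T_{i-1}\setminus C.
\end{equation}

Let $E'$ consist of $\rho(E)\cap T_{i-1}$ and the commutators $[w,c_j]$,
where $w$ runs over the syllables in $T_{i-1}\setminus C$ of
(\ref{eqn:form}) and of reduced forms of the elements of $\rho(E)$. Apply
the claim for $j-1$ to $E'$, and restrict the resulting map to $T_{i-1}$.
It sends $C$ into $\bk{u_j}$, and it sends all these syllables outside
$\bk{u_j}$. Extend it to
\[T_i\longrightarrow P_j=P_{j-1}*_{\bk{u_j}}Ab(u_j,s_j),\qquad s\mapsto
s_j,\]
and let $\psi$ be its composition with $\rho$. By normal forms, $\psi$
kills no element of $E$. By (\ref{eqn:form}), $\psi(c_{j+1})$ is hyperbolic
in $\Sigma_j$ and its axis contains the base edge. Its centralizer is
cyclic, because no non-trivial element fixes a line in $\Sigma_j$; let
$u_{j+1}$ be a generator. Finally, $\rho$ fixes $c_1,\ldots,c_j\in
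T_{i-1}$, so their images are as required.\qed

\section{The first Betti number of a spanning subgroup}\label{sec:betti}

\subsection{Preliminaries}

Put $\kappa(H)=b_1(H)-1$. Then $\kappa(1)=-1$, $\kappa(\Z)=0$, and
$\kappa(H)\geq0$ for every non-trivial limit group $H$. Suppose that $H$ is
the fundamental group of a finite graph of groups with trivial or infinite
cyclic edge groups. The Mayer--Vietoris sequence gives
\begin{equation}\label{eqn:MV}
\kappa(H)=\sum_v\kappa(H_v)+t+r,
\end{equation}
where $t$ is the number of edges with trivial group, and $r$ is the
dimension of the kernel of $\bigoplus_eH_1(H_e)\to\bigoplus_vH_1(H_v)$.

Fix a simple tower $P=P_h$. For $j\geq 1$, each coset of $P_j$ carries a
copy of $\Sigma_j$. Its edges are cosets of $\bk{u_j}$, its \emph{main}
vertices are cosets of $P_{j-1}$, and its \emph{abelian} vertices are
cosets of $Ab(u_j,s_j)$. All edges at an abelian vertex have the same
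stabilizer. The stabilizers of distinct edges at a main vertex meet
trivially.

\subsection{Cells}

Let $B\leq P$, let $\varphi:B\to\Z$ be a homomorphism, and put
$K=\ker\varphi$. For $\tau\in\Z$ and $0\leq j\leq h$ we partition each
coset of $P_j$ into \emph{$(\tau,j)$-cells}, so that:
\begin{itemize}
\item[(C1)] Each $g\in B$ carries $(\tau,j)$-cells to
  $(\tau+\varphi(g),j)$-cells.
\item[(C2)] Each $(\tau,j)$-cell lies in a $(\tau+1,j)$-cell. Any two
  points of a coset of $P_j$ lie in the same cell when $\tau$ is large.
\item[(C3)] A non-trivial element of $K$ preserves at most one
  $(\tau,j)$-cell in each coset of $P_j$.
\end{itemize}
Note a consequence of (C3). If a cyclic subgroup of $K$ preserves a coset,
and one of its non-trivial elements preserves a cell in that coset, then
the whole subgroup preserves that cell.

\emph{Level $0$.} Choose a \emph{height function} $\eta:P\to\Z$ with
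$\eta(gx)=\varphi(g)+\eta(x)$ for all $g\in B$. In the Cayley tree of each
coset of $F$, keep the edges both of whose endpoints have height at most
$\tau$. The $(\tau,0)$-cells are the vertex sets of the resulting
components. Properties (C1) and (C2) are clear. Property (C3) holds because
a cell preserved by an element contains the axis of that element.

\emph{Level $j\geq1$.} Each edge $\varepsilon$ of a copy of $\Sigma_j$
\emph{selects} at most one $(\tau,j-1)$-cell in its main vertex, according
to its stabilizer $B_\varepsilon$.
\begin{itemize}
\item[(a)] If $B_\varepsilon=1$, it selects the cell containing a point
  $x_\varepsilon\in\varepsilon$. These points are chosen once and for all,
  $B$-equivariantly.
\item[(b)] If $1\neq B_\varepsilon\leq K$, it selects the cell preserved by
  $B_\varepsilon$ if there is one, and otherwise selects nothing.
\item[(c)] If $B_\varepsilon=\bk c$ with $\varphi(c)<0$, it selects the
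  cell which contains $c^nx$ for all large $n$, where $x\in\varepsilon$. By
  (C1) and (C2) this cell exists and does not depend on $x$.
\end{itemize}
Form the graph $\Phi_{\tau,j}$ whose vertices are the $(\tau,j-1)$-cells
and the abelian vertices, and in which each edge that selects a cell joins
that cell to its abelian vertex. The natural map to the copies of
$\Sigma_j$ is injective on edges, so it embeds each component. A
$(\tau,j)$-cell is the union of the $(\tau,j-1)$-cells in a component,
provided that this union is non-empty.

Selection is equivariant and monotone in $\tau$, and every edge selects a
cell when $\tau$ is large. This gives (C1) and (C2). For (C3), let $1\neq
g\in K$ preserve a component. If $g$ is hyperbolic, the component contains
the edges of its axis, so it is unique. Otherwise $g$ fixes a vertex of the
component. If $g$ fixes only one vertex of the tree, uniqueness is either
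clear or follows from (C3) for $j-1$. In the remaining case the fixed set
of $g$ is the star of an abelian vertex, whose edges are of type (b). Every
cell preserved by $g$ in an adjacent main vertex is then selected, so the
component is the one containing this abelian vertex.

\subsection{Counting stabilizers of cells}

Fix $\tau$. Let $H\leq K$ be non-trivial and finitely generated, and
suppose that it preserves a coset of $P_j$. Its \emph{defect} in that coset
is
\[\df_j(H)=\kappa(H)-\sum_D\kappa(H_D),\]
where $D$ runs over representatives of the $H$-orbits of those
$(\tau,j)$-cells in the coset whose stabilizer $H_D$ is neither trivial nor
cyclic. We call such cells \emph{large}.

\begin{lem}\label{lem:count}
There are finitely many orbits of large cells, and their stabilizers are
finitely generated. Moreover:
\begin{enumerate}
\item $\df_j(H)\geq0$, and if $j\geq 1$ then $\df_j(H)\geq\df_{j-1}(H_v)$
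  for every main vertex $v$ with $H_v\neq1$;
\item if $\df_j(H)=0$, then $H$ is cyclic or preserves a $(\tau,j)$-cell in
  the coset.
\end{enumerate}
\end{lem}

\begin{proof}
We induct on $j$. For $j=0$ the large cells correspond to the components of
negative Euler characteristic that remain when some edges are deleted from
the core graph of $H$. If $H$ is not cyclic, deleting any non-empty set of
edges from its core graph strictly lowers the sum of $-\chi$ over such
components. This proves the case $j=0$.

Let $j\geq1$. We may assume that $H$ is not cyclic. Suppose first that $H$
fixes a vertex $w$ of the tree. Every non-cyclic subgroup of $H$ fixes only
$w$, so the component of a large cell passes through $w$. If $w$ is main,
then $\df_j(H)=\df_{j-1}(H)$ and we conclude by induction. If $w$ is
abelian, then $H\cong\Z^2$, and the defect is $0$ or $1$ according as $H$
does or does not preserve a cell.

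Suppose now that $H$ is not elliptic. Let $S$ be its minimal subtree, and
put $X=H\backslash S$. We split the main vertices of $S$ to obtain a forest
$S'$ with the same edges. A main vertex $v$ is replaced by:
\begin{itemize}
\item the $(\tau,j-1)$-cells in $v$ which are large or are selected by an
  edge of $S$;
\item one \emph{dummy} vertex for each edge of $S$ at $v$ which selects
  nothing.
\end{itemize}
Each edge is attached to its selected cell or to its dummy. By induction,
$X'=H\backslash S'$ is a finite graph of finitely generated groups. Let
$H_1,\ldots,H_m$ be the fundamental groups of its components, and let $m_0$
be the number of these which are trivial.

The component of $\Phi_{\tau,j}$ belonging to a large cell $D$ meets $S$,
since otherwise $H_D$ would fix an edge. The intersection is connected and
$H_D$-invariant. So distinct orbits of large cells give distinct components
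of $X'$, with the same groups. This proves the finiteness assertions.

For a vertex $v$ of $X$, let $n_v$ be the number of vertices of $X'$ over
$v$ with trivial group. The sum of $\kappa$ over all the vertices over $v$
is
\[\kappa(H_v)-\df_{j-1}(H_v)-n_v\ \text{ if } H_v\neq1,\qquad
\kappa(H_v)-(n_v-1)\ \text{ if } H_v=1,\]
where we give abelian vertices defect $0$. Apply (\ref{eqn:MV}) to $X$ and
to the components of $X'$. The total of the terms $t$ is the same for both.
The total of the terms $r$ is no larger for $X'$, because the map for $X$
factors through the map for $X'$. Since
$\df_j(H)\geq\kappa(H)-\sum_i\kappa(H_i)-m_0$, we get
\begin{equation}\label{eqn:defect}
\df_j(H)\geq\sum_{H_v\neq1}\df_{j-1}(H_v)+\delta,\qquad
\delta=\sum_{H_v\neq1}n_v+\sum_{H_v=1}(n_v-1)-m_0.
\end{equation}

Give a vertex of $X'$ with trivial group, lying over $v$, the weight $1$ if
$H_v\neq1$, and the weight $1-1/n_v$ if $H_v=1$. Then $\delta$ is the total
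weight minus $m_0$. A component with trivial fundamental group is a finite
tree with at least one edge. By the minimality of $S$, each of its leaves
has weight at least $1/2$. So $\delta\geq0$. This proves 1., since vertices
outside $S$ have trivial or cyclic stabilizers.

Suppose that $\df_j(H)=0$. Then $\delta=0$, and all the defects in
(\ref{eqn:defect}) vanish. The trivial components are thus segments whose
two leaves have weight $1/2$, and no other vertex has positive weight. In
$X$ these segments are glued only to one another, end to end. If there were
any, $X$ would be a circle of trivial groups, and $H$ would be cyclic. So
all weights vanish. That is, a vertex $v$ with $H_v=1$ is not split, and
every vertex over a $v$ with $H_v\neq1$ has non-trivial stabilizer.

Let $v\in S$ be a main vertex with $H_v\neq1$. By induction, either $H_v$
preserves a cell $D$ in $v$, or it is cyclic and preserves none. In the
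second case (C3) shows that only dummies lie over $v$. Every edge of $S$ at
$v$ then has non-trivial stabilizer in the cyclic group $H_v$. There is at
most one such edge, contrary to minimality. In the first case every edge at
$v$ with non-trivial stabilizer in $H$ selects $D$, so there are no
dummies, and by (C3) the only vertex over $v$ is $D$.

Hence $S'=S$. As $S$ has no leaves, there are no dummies at all. So $S$
lies in one component of $\Phi_{\tau,j}$, and $H$ preserves the
corresponding cell.
\end{proof}

\subsection{The proof of Proposition \ref{prop:betti}}

We must show that $\kappa(H)$ is at least $h$, $h+N-1$ and $h+N-2$ in cases
(i), (ii) and (iii) respectively. We induct on $h$. The case $h=0$ is
clear.

Let $h\geq1$, and let $c_j\in H$ be a non-trivial power of $u_j$, for
$1\leq j\leq h+1$. Put $s=s_h$ and $B=\bk{H,s}$, and let $\rho:P_h\to
P_{h-1}$ be the retraction which kills $s$. If a finitely generated
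subgroup $H'\leq P_h$ contains $c_1,\ldots,c_h$, then $\rho(H')$ is
spanning in $P_{h-1}$. So the inductive bounds for $h-1$ apply to $H'$.

\medskip
{\bf Case I:} \emph{The restriction map $H^1(B;\Q)\to H^1(H;\Q)$ is
injective.} The exponent sum in $s$ is a homomorphism $B\to\Z$ which does
not factor through $\rho$. Hence
\[\kappa(H)\geq\kappa(B)\geq\kappa(\rho(B))+1,\]
and all three bounds follow.

\medskip
{\bf Case II:} \emph{There is $\varphi:B\to\Z$ with $\varphi(H)=0$ and
$\varphi(s)\neq0$.} The axis of $c_{h+1}$ in $\Sigma_h$ contains the base
edge $\varepsilon$, and therefore also an edge $s^q\varepsilon$ with
$q\neq0$. Choose the sign of $\varphi$ so that $\varphi(s^q)>0$, and form
the cells.

Suppose that $j\geq1$ and that $c_{j+1}$ preserves a $(\tau,j)$-cell in
$P_j$. The corresponding component contains the axis of $c_{j+1}$, and so
contains the base edge of $\Sigma_j$. This edge is of type (b), since it is
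fixed by $c_j\in K$. So $c_j$ preserves a $(\tau,j-1)$-cell in $P_{j-1}$,
contained in the first cell. By descending induction, if $c_h$ preserves a
$(\tau,h-1)$-cell in $P_{h-1}$, then this cell is preserved by all of
$c_1,\ldots,c_h$, and it contains a $(\tau,0)$-cell $D_0\subset F$ which
contains the axis of $c_1$. The last condition bounds $\tau$ from below.

By this and (C2), there is a least $\tau$ for which $c_h$ preserves a
$(\tau,h-1)$-cell in $P_{h-1}$. Fix this $\tau$. Let $D$ be the
$(\tau,h)$-cell containing that cell, and put $H'=H_D$. Then $H'$ contains
$c_1,\ldots,c_h$, and it is finitely generated by Lemma \ref{lem:count}.

By the choice of $\tau$, the edge $\varepsilon$ selects nothing at time
$\tau-\varphi(s^q)$. By (C1), the edge $s^q\varepsilon$ selects nothing at
time $\tau$. So $c_{h+1}$ preserves no $(\tau,h)$-cell. Also $H$ is not
cyclic, since $c_h$ is elliptic in $\Sigma_h$ and $c_{h+1}$ is hyperbolic.
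Lemma \ref{lem:count} gives $\df_h(H)\geq1$, and thus
\begin{equation}\label{eqn:drop}
\kappa(H)\geq\kappa(H')+\df_h(H)\geq\kappa(H')+1.
\end{equation}
As $\kappa(H')\geq h-1$, this proves (i).

If $F\leq H$, then $\eta$ is constant on $F$. So $D_0=F$ and $F\leq H'$,
and (\ref{eqn:drop}) proves (ii).

Finally, let $gFg^{-1}\leq H$. Then $\eta$ is constant on $gF$, and there
are three possibilities.
\begin{itemize}
\item $\eta(g)>\tau$. The $(\tau,0)$-cells in $gF$ are points, so
  $\df_0(gFg^{-1})=N-1$. By Lemma \ref{lem:count}.1, $\df_h(H)\geq N-1$,
  and (\ref{eqn:drop}) gives $\kappa(H)\geq(h-1)+(N-1)$.
\item $\eta(g)\leq\tau$, and the $(\tau,h)$-cell $D'$ containing $gF$ lies
  in the $H$-orbit of $D$. Then $H'$ contains a conjugate of $F$, so
  $\kappa(H')\geq h+N-3$, and (\ref{eqn:drop}) applies.
\item $\eta(g)\leq\tau$, and $D'$ lies in another orbit. Then $H_{D'}$
  contains $gFg^{-1}$, so it maps onto $F$. Hence
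  $\kappa(H)\geq\kappa(H')+\kappa(H_{D'})\geq(h-1)+(N-1)$.
\end{itemize}
In each case $\kappa(H)\geq h+N-2$, which proves (iii).\qed

\end{document}
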